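\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.3cm,top=2.3cm,right=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cp}{Cap}

\title[Surrogate maximum principles]{Surrogate maximum principles for multi-parameter potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

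\begin{document}

\begin{abstract}
Potentials on a product of $n\ge2$ trees do not obey the maximum principle. Mozolyako, Psaromiligkos, Volberg and Zorin-Kranich conjectured that a surrogate of this principle holds with the exponent $1/n$, and proved this for $n\le 3$. We prove the conjecture for every $n$, and show that the supremum of the admissible exponents is $1/(2\lfloor n/2\rfloor-1)$. We then show that for a single measure the loss is only a power of a logarithm. As an application, we obtain capacity estimates for the level sets of Riesz potentials in products of metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

A Newtonian potential that is bounded on the support of its measure has the same bound in the whole space. This maximum principle, possibly with a multiplicative constant, lies behind many basic estimates for Riesz capacities; see \cite{AH}. It fails for tensor products of kernels. Arcozzi, Mozolyako, Perfekt and Sarfatti \cite{AMPS} met this obstacle in their work on the Dirichlet space of the bidisc. They overcame it by showing that, on a product of two trees, an equilibrium potential can be large only on a set of small capacity.

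In this paper we study how much of the maximum principle remains on a product $T$ of $n$ finite trees with a product weight $w$. For a measure $\mu$ on $T$, let $|\mu|$ be its total mass and $\mu[R]$ the mass below $R\in T$. The potential and the energy of $\mu$ are
\[
V^\mu(x)=\sum_{R\ge x}w(R)\mu[R]\,,\qquad \E(\mu)=\sum_{R\in T}w(R)\mu[R]^2\,.
\]
Keeping only the terms with $V^\mu(R)\le\delta$ defines the truncated potential $V_\delta^\mu$ and the truncated energy $\E_\delta(\mu)$. If $n=1$, the maximum principle says that $V^\mu_\delta\le\delta$. The \emph{surrogate maximum principle} with an exponent $0<\kappa\le1$ is the inequality
\begin{equation}\label{e.smp}
\int V^\mu_\delta\,d\rho\le C\,\bigl(\delta|\rho|\bigr)^{\kappa}\bigl(\E_\delta(\mu)\,\E(\rho)\bigr)^{(1-\kappa)/2}
\end{equation}
for all measures $\mu,\rho$ and all $\delta>0$. It becomes stronger as $\kappa$ increases.

Building on \cite{AMPS,AMPVZ}, Mozolyako, Psaromiligkos, Volberg and Zorin-Kranich \cite{MPVZ} proved \eqref{e.smp} with $\kappa=1/n$ for $n\le3$. They conjectured that it holds with $\kappa=1/n$ and $C=C(n)$ for every $n$; see \cite[Conjecture~4.22]{MPVZ}. Obstructions to extending their method to $n=4$ are given in \cite{MPV}. The motivation was a Carleson embedding theorem, for which any positive exponent suffices. That theorem has recently been obtained for all $n$ by Paparizos and Psaromiligkos \cite{PP}, and we do not use it. Our concern is the size of the exponent.

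\begin{theorem}\label{t.main}
Let $n\ge2$ and
\[
\kappa_n=\frac1{2\lfloor n/2\rfloor-1}\,.
\]
If $0<\kappa<\kappa_n$, then \eqref{e.smp} holds with $C=C(n,\kappa)$ on every product of $n$ trees and for every product weight. There is no such constant if $\kappa_n<\kappa\le 1$ or if $\kappa=1$.
\end{theorem}

Since $1/n<\kappa_n$, this proves the conjecture, and it also shows that the conjectured exponent is not optimal for any $n\ge2$. For $n=3$ the known exponent $1/3$ is improved to every $\kappa<1$. For $n=4$ the threshold drops to $1/3$. We do not decide the endpoint $\kappa=\kappa_n$ for $n\ge4$.

With $\rho=\mu$, the conjectured inequality gives
\begin{equation}\label{e.one}
\E_\delta(\mu)\le C\,(\delta|\mu|)^{1-\tau}\E(\mu)^\tau
\end{equation}
for $\tau=(n-1)/(n+1)$. For $n=2$ this was improved to every $\tau>0$ in \cite{MPVZ2}. Our second result gives every $\tau>0$ in every dimension, in a logarithmic form.

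\begin{theorem}\label{t.log}
For every $n\ge1$ there are constants $b=b(n)$ and $C=C(n)$ such that
\[
\E_\delta(\mu)\le C\,\delta|\mu|\,\log^b\Bigl(e+\frac{\E(\mu)}{\delta|\mu|}\Bigr)
\]
whenever $\delta>0$ and $\mu\ne0$ is a measure on a product of $n$ trees with a product weight.
\end{theorem}

The logarithm cannot be removed if $n\ge2$, but we do not determine its best power. Theorem~\ref{t.log} leads to a capacitary analogue of the weak type estimate of Jessen, Marcinkiewicz and Zygmund \cite{JMZ}. It also implies that if $V^\mu\le1$ on the support of $\mu$, then the capacity of $\{V^\mu>t\}$ decays like $\exp(-ct^{1/(b+1)})$. This may be compared with the decay $t^{-3}$ obtained for $n=2$ in \cite[Theorem~1.6]{AMPS}. We prove both consequences for Riesz potentials in products of metric spaces; see Theorem~\ref{t.riesz}.

The method resembles the comparison of capacities by Canto, Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas \cite[Lemma~4.3 and Theorem~4.4]{CILV}. They split a Riesz potential into two parts. One part is controlled by a geometric series, and the other is made into a test function whose gradient is given by a nonlocal Leibniz rule. Estimates can then be moved between comparable capacities. Here the splitting is made in each lower dimensional slice, at a level that depends on the point, and the Leibniz rule is applied to a high power of the remaining part. The square of a potential was expanded in this way in \cite{MPVZ}. The new point is that a high power is controlled by the terms indexed by monotone chains, and that these terms can be summed one link at a time.

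After the preliminaries in Section~\ref{s.prelim}, we prove the splitting lemma in Section~\ref{s.split} and the estimates for chains in Section~\ref{s.chains}. Theorem~\ref{t.main} is proved in Section~\ref{s.smp} and Theorem~\ref{t.log} in Section~\ref{s.log}. Section~\ref{s.riesz} contains the application to metric spaces.

\section{Preliminaries}\label{s.prelim}

\subsection{Products of trees}
As in \cite{MPVZ}, a \emph{tree} is a finite partially ordered set in which the elements above any given element are totally ordered. There may be several maximal elements. An \emph{$n$-tree} is a product $T=T_1\times\dots\times T_n$ of trees with the product order. A set $W\subset T$ is an \emph{up-set} if $P\ge R\in W$ implies $P\in W$.

A \emph{product weight} is a function $w(R)=\prod_i w_i(R_i)$ with $w_i>0$. Weights that vanish somewhere are covered as well, by adding a constant to each $w_i$ in Theorems~\ref{t.add} and~\ref{t.free} and letting it tend to zero.

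All functions and measures are nonnegative. For a measure $\mu$ and a function $g$ on $T$ we write $\supp g=\{g>0\}$ and
\[
\mu[R]=\mu(\{x:x\le R\})\,,\qquad Ig(x)=\sum_{R\ge x}w(R)g(R)\,,\qquad \|g\|^2=\sum_{R\in T}w(R)g(R)^2\,.
\]
Thus $V^\mu=I(\mu[\cdot])$ and $\E(\mu)=\|\mu[\cdot]\|^2$. For every measure $\rho$,
\begin{equation}\label{e.cs}
\int Ig\,d\rho=\sum_{R\in T}w(R)g(R)\rho[R]\le\|g\|\,\E(\rho)^{1/2}\,.
\end{equation}
On a single tree, considering the smallest element of $\supp g$ above a given point yields the maximum principle:
\begin{equation}\label{e.max}
\text{if $n=1$ and $Ig\le\delta$ on $\supp g$, then $Ig\le\delta$ on $T$.}
\end{equation}

\subsection{Slices}
We call $S\subset\{1,\dots,n\}$ \emph{proper} if both $S$ and its complement $S^c$ are nonempty. An \emph{$S$-slice} is a set
\[
\Sigma=\{R\in T:R_{S^c}=z\}\,,\qquad\text{where } z\in\prod_{i\in S^c}T_i\,.
\]
It is an $|S|$-tree, and the restriction of $w$ to $\Sigma$ is a product weight. If $x_{S^c}\le z$, we write $x_\Sigma=(x_S,z)$. The image of a measure $\rho$ under this partially defined map is denoted by $\rho_\Sigma$. Then $\rho_\Sigma[R]=\rho[R]$ for all $R\in\Sigma$.

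We write $R\le_S P$ if $R\le P$ and the two elements lie in the same $S$-slice. Define
\[
I_Sg(R)=\sum_{P\ge_S R}w(P)g(P)\,,\qquad U_S^\mu=I_S(\mu[\cdot])\,.
\]
On each $S$-slice $\Sigma$, the operator $I_S$ is the operator $I$ of that slice, and $U^\mu_S$ is the potential of $\mu_\Sigma$. For proper $S$ we have
\begin{equation}\label{e.fubini}
\sum_{P\ge_S R}I_{S^c}g(P)=Ig(R)\,.
\end{equation}

\subsection{Selections}
Fix a function $g$ and a measure $\rho$ on $T$, and write $F=wg$.

\begin{definition}
A \emph{selection} is a set $\G$ of pairs $(x,R)$ with $x\le R$ and $g(R)>0$. We write
\[
\G_x=\{R:(x,R)\in\G\}\,,\qquad \G^R=\{x:(x,R)\in\G\}\,,\qquad \A=\{R:\G^R\ne\emptyset\}\,.
\]
The selected part of $Ig$ is the function $\psi(x)=\sum_{R\in\G_x}F(R)$. The \emph{loss} of the selection is $\int(Ig-\psi)\,d\rho$.
\end{definition}

The loss of an intersection of selections is at most the sum of their losses. The following lemma turns pointwise bounds into packing conditions.

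\begin{lemma}\label{l.thin}
Let $\eps>0$, and remove from a selection all pairs $(x,R)$ with $\rho(\G^R)<\eps g(R)$. This increases the loss by at most $\eps\|g\|^2$, and the new selection has the following property. If $u\ge0$ and $\sum_{R\in\G_x\cap\Sigma}u(R)\le\Lambda$ for all $x\in T$ and all $S$-slices $\Sigma$, then
\[
\sum_{R\in\A,\ R\le_S P}g(R)u(R)\le\eps^{-1}\Lambda\,\rho[P]\qquad\text{for all }P\in T\,.
\]
\end{lemma}

\begin{proof}
Removing the pairs that contain $R$ costs $F(R)\rho(\G^R)\le\eps w(R)g(R)^2$, and does not change $\G^{R'}$ for $R'\ne R$. For the new selection, the sum in the claim is at most
\[
\eps^{-1}\sum_{R\le_S P}\rho(\G^R)u(R)=\eps^{-1}\int_{\{x\le P\}}\sum_{R\in\G_x,\ R\le_S P}u(R)\,d\rho(x)\le \eps^{-1}\Lambda\,\rho[P]\,.\qedhere
\]
\end{proof}

\section{Splitting of potentials}\label{s.split}

Both main theorems are proved by induction on $n$. The induction hypothesis enters only through the next lemma, which upgrades an estimate at a single level to an estimate for all levels together.

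Fix a function $\omega\ge0$ on $T$. For a measure $\nu$ on $T$ or on a slice, let $\E_*(\nu)=\sum_R\omega(R)\nu[R]^2$, where the sum is over $T$ or over that slice, respectively.

\begin{lemma}\label{l.split}
Let $S$ be proper and let $t$ be a positive function on $\supp g$. For an $S$-slice $\Sigma$ and $j\in\Z$, let $g_{\Sigma,j}$ equal $g$ on $\Sigma\cap\{2^{j-1}<t\le2^j\}$ and vanish elsewhere. Assume that there are $A,a>0$ such that
\begin{equation}\label{e.hyp}
\int_\Sigma I_Sg_{\Sigma,j}\,d\nu\le A\eps^{-a}2^j|\nu|+\eps\|g_{\Sigma,j}\|\,\E_*(\nu)^{1/2}
\end{equation}
for all $\Sigma$ and $j$, all measures $\nu$ on $\Sigma$ and all $\eps>0$. Then for every measure $\rho$ on $T$ and every $\eps>0$ there is a selection, with loss at most $\eps\|g\|\E_*(\rho)^{1/2}$, such that
\[
\sum_{R\in\G_x\cap\Sigma}\frac{F(R)}{t(R)}\le C(a)A\eps^{-a}
\]
for all $x\in T$ and all $S$-slices $\Sigma$.
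\end{lemma}

\begin{proof}
Let
\[
\theta=\frac1{1+a}\,,\qquad c_i=\min\{1,2^{-i}\}2^{\theta i}\,,\qquad c=\sum_{i\in\Z}c_i<\infty\,,\qquad \Lambda=2cA\eps^{-a}\,.
\]
Fix $\Sigma$ and write $\psi_i=I_Sg_{\Sigma,i}$. Only finitely many of these functions are nonzero. For $y\in\Sigma$, let $j(y)$ be the largest integer $j$ such that
\[
\sum_{i\ge j}2^{-i}\psi_i(y)>\Lambda\,,
\]
and let $j(y)=-\infty$ if there is no such integer. For $R\in\Sigma\cap\supp g$ and $x\le R$, we select the pair $(x,R)$ if $t(R)>2^{j(x_\Sigma)}$. Then
\[
\sum_{R\in\G_x\cap\Sigma}\frac{F(R)}{t(R)}\le2\sum_{i>j(x_\Sigma)}2^{-i}\psi_i(x_\Sigma)\le2\Lambda\,.
\]

To estimate the loss, let $\nu_j$ be the restriction of $\rho_\Sigma$ to $\{y:j(y)=j\}$, and let
\[
H_j=\sum_{i\in\Z}\min\{1,2^{j-i}\}\int\psi_i\,d\nu_j\,,\qquad j\in\Z\,.
\]
The loss coming from $\Sigma$ is at most $\sum_jH_j$. The definition of $j(y)$ gives $H_j\ge\Lambda2^j|\nu_j|$. Apply \eqref{e.hyp} to $g_{\Sigma,i}$ and $\nu_j$, with $\eps2^{\theta(i-j)}$ in place of $\eps$. Since $1-a\theta=\theta$, we obtain
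\[
H_j\le cA\eps^{-a}2^j|\nu_j|+\eps\,\E_*(\nu_j)^{1/2}\sum_{i\in\Z}c_{i-j}\|g_{\Sigma,i}\|\,.
\]
The first term on the right is at most $H_j/2$ and can be absorbed. Moreover, $\sum_j\E_*(\nu_j)\le\E_*(\rho_\Sigma)$, because $\sum_j\nu_j\le\rho_\Sigma$. The inequalities of Cauchy--Schwarz and Young give
\[
\sum_jH_j\le2c\eps\,\|g\one_\Sigma\|\,\E_*(\rho_\Sigma)^{1/2}\,.
\]
Since $\sum_\Sigma\E_*(\rho_\Sigma)=\E_*(\rho)$, the total loss is at most $2c\eps\|g\|\E_*(\rho)^{1/2}$. The claim follows on replacing $\eps$ by $\eps/(2c)$.
\end{proof}

\section{A Leibniz rule along chains}\label{s.chains}

In this section $g$, $\rho$ and a selection $\G$ are fixed, and $k\ge2$ is an integer. We estimate the power $\psi^k$ of the selected part of the potential.

\begin{definition}
Let $S\subset\{1,\dots,n\}$. A sequence $R^1,\dots,R^k$ in $T$ is an \emph{$S$-chain} if
\[
R^1_i\ge\dots\ge R^k_i\quad\text{for }i\in S\,,\qquad R^1_i\le\dots\le R^k_i\quad\text{for }i\in S^c\,.
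\]
We denote by $\Gamma_{S,k}(x)$ the sum of $F(R^1)\cdots F(R^k)$ over all $S$-chains with terms in $\G_x$.
\end{definition}

Reversing the chains, or keeping only the condition on the first two terms, shows that
\begin{equation}\label{e.gamma}
\Gamma_{S,k}=\Gamma_{S^c,k}\qquad\text{and}\qquad\Gamma_{S,k}\le\psi^{k-2}\,\Gamma_{S,2}\,.
\end{equation}

\begin{lemma}\label{l.ES}
Assume that $Ig\le1$ on $\supp g$, and let $M=k^{2^n}$. Then
\[
\psi^k\le M^k\Bigl(2\psi+\sum_{S\text{ proper}}\Gamma_{S,k}\Bigr)\,.
\]
\end{lemma}

\begin{proof}
Fix $x$ with $\psi(x)>0$. The elements of $T_i$ above $x_i$ are totally ordered. By the Erd\H{o}s--Szekeres theorem \cite{ES}, a sequence of length $r^2$ in a totally ordered set has a weakly monotone subsequence of length $r$. Applying this in each coordinate in turn, we see that every sequence of length $M$ in $\G_x$ has a subsequence of length $k$ that is an $S$-chain for some $S$.

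Choose the $M$ terms independently, with probabilities $F(R)/\psi(x)$. The union bound gives
\[
1\le\binom Mk\psi(x)^{-k}\sum_{S\subset\{1,\dots,n\}}\Gamma_{S,k}(x)\,.
\]
An $\emptyset$-chain is nondecreasing in $T$. Summing successively over $R^k,\dots,R^2$ and using the assumption on $Ig$, we get $\Gamma_{\emptyset,k}\le\psi$. By \eqref{e.gamma}, the same bound holds for $S=\{1,\dots,n\}$.
\end{proof}

Two terms $R,R'$ of a chain have a coordinatewise minimum $R\wedge R'$ and maximum $R\vee R'$. In a monotone sequence, the maxima of consecutive terms list all the terms except the smallest one. Since $w$ is a product weight, every $S$-chain therefore satisfies
\begin{equation}\label{e.modular}
\prod_{j=1}^kw(R^j)=w(R^1\wedge R^k)\prod_{j=1}^{k-1}w(R^j\vee R^{j+1})\,.
\end{equation}
Let $S$ be proper and let $t_S,t_{S^c}$ be positive functions on $\supp g$. Define
\[
Z_{S,k}=\sum t_S(R^1)\,t_{S^c}(R^k)\prod_{j=1}^kg(R^j)\prod_{j=1}^{k-1}w(R^j\vee R^{j+1})\,,
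\]
where the sum is over all $S$-chains with terms in $\A$. The next lemma is our Leibniz rule. Its proof bounds $\Gamma_{S,k}$ in terms of the potential of an explicit function $h$ with $\|h\|^2=Z_{S,k}$.

\begin{lemma}\label{l.leibniz}
Assume that, both for $J=S$ and for $J=S^c$,
\begin{equation}\label{e.first}
\sum_{R\in\G_x\cap\Sigma}\frac{F(R)}{t_J(R)}\le\Lambda_J\qquad\text{for all $x\in T$ and all $J$-slices $\Sigma$}\,.
\end{equation}
Then, for every $\lambda>0$,
\[
\int_{\{\psi>\lambda\}}\psi^{1-k}\,\Gamma_{S,k}\,d\rho\le\lambda^{-k/2}\bigl(\Lambda_S\Lambda_{S^c}Z_{S,k}\,\E(\rho)\bigr)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
Let $Z(Q)$ be the part of the sum $Z_{S,k}$ in which $R^1\wedge R^k=Q$, and let $h=(Z/w)^{1/2}$. Fix $x\le Q$ and consider the $S$-chains in $\G_x$ with $R^1\wedge R^k=Q$. For these, $R^1$ lies in the $S$-slice through $Q$ and $R^k$ lies in the $S^c$-slice through $Q$. Summing over these chains and using \eqref{e.first} and \eqref{e.modular}, we have
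\[
\sum\frac{\prod_jF(R^j)}{t_S(R^1)t_{S^c}(R^k)}\le\Lambda_S\Lambda_{S^c}\psi(x)^{k-2}\,,\qquad
\sum t_S(R^1)t_{S^c}(R^k)\prod_jF(R^j)\le w(Q)Z(Q)\,.
\]
We apply the Cauchy--Schwarz inequality and then sum over $Q\ge x$. This gives
\[
\Gamma_{S,k}(x)\le(\Lambda_S\Lambda_{S^c})^{1/2}\,\psi(x)^{k/2-1}\,Ih(x)\,.
\]
The claim now follows from \eqref{e.cs}.
\end{proof}

The point of using long chains is that a single packing condition controls $Z_{S,k}$ for all $k$.

\begin{lemma}\label{l.iterate}
Let $t_S=I_Sg$, let $\nu$ be a measure on $T$, and write $u=\max\{t_{S^c},U^\nu_{S^c}\}$. Assume that
\begin{equation}\label{e.packing}
\sum_{R\in\A,\ R\le_S P}g(R)u(R)\le D\,\nu[P]\qquad\text{for all }P\in T\,.
\end{equation}
Then $Z_{S,k}\le D^k\int Ig\,d\nu$.
\end{lemma}

\begin{proof}
Fix $R\in\A$. If $R,R'$ is an $S$-chain and $P=R\vee R'$, then $R\le_{S^c}P$ and $R'\le_SP$. Summing over all such $R'\in\A$, we obtain
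\[
\sum_{R'}w(R\vee R')g(R')u(R')\le D\sum_{P\ge_{S^c}R}w(P)\nu[P]=D\,U^\nu_{S^c}(R)\le D\,u(R)\,.
\]
In $Z_{S,k}$ we bound $t_{S^c}(R^k)$ by $u(R^k)$, and use this estimate to sum successively over $R^k,\dots,R^2$. One more application of \eqref{e.packing} then gives
\begin{align*}
Z_{S,k}&\le D^{k-1}\sum_{R\in\A}I_Sg(R)\,g(R)u(R)\\
&=D^{k-1}\sum_{P\in T}F(P)\sum_{R\in\A,\ R\le_SP}g(R)u(R)\le D^k\sum_{P\in T}F(P)\nu[P]\,.\qedhere
\end{align*}
\end{proof}

\section{The surrogate maximum principle}\label{s.smp}

For the induction we need a version of \eqref{e.smp} for arbitrary subsets of $\{V^\mu\le\delta\}$. Let $a_1=0$ and $a_n=2\lfloor n/2\rfloor-2$ for $n\ge2$. Then $\kappa_n=1/(1+a_n)$, and
\begin{equation}\label{e.exponents}
a_r+a_{n-r}+2\le a_n\qquad\text{whenever }2\le r\le n-2\,.
\end{equation}

\begin{theorem}\label{t.add}
Let $n\ge1$ and $a>a_n$. There is a constant $C=C(n,a)$ with the following property. If $\mu$ is a measure on an $n$-tree, $\RR\subset\{V^\mu\le\delta\}$ and $g=\one_\RR\,\mu[\cdot]$, then
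\begin{equation}\label{e.add}
\int Ig\,d\rho\le C\eps^{-a}\delta|\rho|+\eps\|g\|\,\E(\rho)^{1/2}
\end{equation}
for all measures $\rho$ and all $\eps>0$.
\end{theorem}

\begin{proof}
The case $n=1$ follows from \eqref{e.max}. Let $n\ge2$ and assume the theorem in all smaller dimensions. By \eqref{e.cs} we may assume that $\eps<1$. By homogeneity we may also assume that $\delta=1$ and $\E(\rho)=\|g\|^2=:E>0$. It suffices to prove \eqref{e.add} with $C\eps E$ as the last term, since $\eps$ can then be rescaled.

\emph{Step 1: The selection.} For proper $S$, let
\[
t_S=\begin{cases}I_Sg\,,&|S|=1\,,\\ U_S^\mu\,,&|S|\ge2\,,\end{cases}\qquad\qquad a(S)=a_{|S|}+\frac{a-a_n}2\,.
\]
In both cases $t_S\le U^\mu_S$ and $0<a(S)\le a$. We claim that \eqref{e.hyp} holds with $\E_*=\E$, $A=C(n,a)$ and the exponent $a(S)$, both for $t=t_S$ and for $t=F/U^\mu_{S^c}$.

For $t=t_S$ and $|S|=1$, we have $I_Sg_{\Sigma,j}\le2^j$ by \eqref{e.max}. For $t=t_S$ and $|S|\ge2$, the claim is the induction hypothesis on $\Sigma$, for the measure $\mu_\Sigma$ and the level $2^j$.

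Now let $t=F/U^\mu_{S^c}$ and $\Sigma=\{R_{S^c}=z\}$, and write $w_{S^c}=\prod_{i\in S^c}w_i$. Define a measure $\sigma$ on $\Sigma$ by
\[
\sigma(\{(y,z)\})=\sum_{z'\ge z}\frac{w_{S^c}(z')}{w_{S^c}(z)}\,\mu(\{x:x_S=y,\ x_{S^c}\le z'\})\,.
\]
Then $w(R)\sigma[R]=U^\mu_{S^c}(R)$ for $R\in\Sigma$. By \eqref{e.fubini}, the potential of $\sigma$ in $\Sigma$ is the restriction of $V^\mu$. Hence, on $\supp g_{\Sigma,j}$, the potential of $2^j\sigma$ is at most $2^j$, and $g\le2^j\sigma[\cdot]\le2g$. The induction hypothesis for $2^j\sigma$, with $\eps/2$ in place of $\eps$, gives \eqref{e.hyp}.

We intersect the selections given by Lemma~\ref{l.split}, for all proper $S$ and both choices of $t$, and then apply Lemma~\ref{l.thin}. The resulting selection has loss at most $C\eps E$. With $\Lambda_S=C\eps^{-a(S)}$, it satisfies \eqref{e.first} for all proper $J$, and also
\begin{equation}\label{e.second}
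\sum_{R\in\A,\ R\le_SP}g(R)\,t_{S^c}(R)\le\eps^{-1}\Lambda_S\,\rho[P]
\end{equation}
for all proper $S$ and all $P\in T$.

Let $\lambda=\eps^{-a}$ and $k=\lceil2+2/a\rceil$. In the next two steps we show that
\begin{equation}\label{e.goal}
\int_{\{\psi>\lambda\}}\psi^{1-k}\,\Gamma_{S,k}\,d\rho\le C\eps E\qquad\text{for all proper }S\,.
\end{equation}

\emph{Step 2: The case $2\le|S|\le n-2$.} Here chains of length two suffice. By \eqref{e.second},
\begin{align*}
Z_{S,2}&=\sum_{P\in T}w(P)\Bigl(\sum_{R\in\A,\ R\le_{S^c}P}g(R)t_S(R)\Bigr)\Bigl(\sum_{R'\in\A,\ R'\le_SP}g(R')t_{S^c}(R')\Bigr)\\
&\le\eps^{-2}\Lambda_S\Lambda_{S^c}E\,.
\end{align*}
By \eqref{e.exponents} we have $\Lambda_S\Lambda_{S^c}\le C\eps^{2-a}$. Hence \eqref{e.gamma} and Lemma~\ref{l.leibniz}, for chains of length two, bound the left-hand side of \eqref{e.goal} by $\lambda^{-1}\eps^{-1}\Lambda_S\Lambda_{S^c}E\le C\eps E$.

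\emph{Step 3: The cases $|S|=1$ and $|S|=n-1$.} By \eqref{e.gamma} we may assume that $|S|=1$. Given $x\le P$, the elements $R\in\RR$ with $x\le R\le_SP$ are totally ordered. If $R_0$ is the smallest of them, then by \eqref{e.fubini} the sum of $U^\mu_{S^c}(R)$ over these elements is at most $V^\mu(R_0)\le1$. Integrating over $x\le P$ with respect to $\mu$, we get
\[
\sum_{R\in\RR,\ R\le_SP}\mu[R]\,U^\mu_{S^c}(R)\le\mu[P]\,.
\]
Thus \eqref{e.packing} holds with $\nu=\mu$ and $D=1$, and Lemma~\ref{l.iterate} gives $Z_{S,k}\le\int Ig\,d\mu=E$. By Lemma~\ref{l.leibniz}, the left-hand side of \eqref{e.goal} is at most $C\eps^{ak/2-a}E\le C\eps E$.

\emph{Step 4: Conclusion.} Since $\lambda\ge1$ and $k$ depends only on $a$, Lemma~\ref{l.ES} gives
\[
\psi\le C+C\sum_{S\text{ proper}}\psi^{1-k}\,\Gamma_{S,k}\qquad\text{on }\{\psi>\lambda\}\,.
\]
Hence $\int\psi\,d\rho\le C\lambda|\rho|+C\eps E$ by \eqref{e.goal}. Adding the loss of the selection completes the induction.
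\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $0<\kappa<\kappa_n$. We may assume that $\rho\ne0$ and $\E_\delta(\mu)>0$. Apply Theorem~\ref{t.add} with $a=1/\kappa-1$ and $\RR=\{V^\mu\le\delta\}$, so that $Ig=V^\mu_\delta$ and $\|g\|^2=\E_\delta(\mu)$. The choice
\[
\eps=(\delta|\rho|)^\kappa\bigl(\E_\delta(\mu)\E(\rho)\bigr)^{-\kappa/2}
\]
gives \eqref{e.smp}. The negative statements follow from Examples~\ref{ex.star} and~\ref{ex.sharp} below, since the dimension can be increased by adding one-point trees.
\end{proof}

The first example is the familiar configuration of rectangles of equal size with a common corner. It also underlies the counterexamples in \cite{Carleson,AMPS}.

\begin{example}\label{ex.star}
Let $T'$ and $T''$ be the set $\{1,\dots,N\}$, totally ordered so that larger numbers are lower in $T'$ and higher in $T''$. Let $w(i,j)=2^{i-j}$, and let $\mu$ be the unit mass at the smallest element $(N,1)$ of $T'\times T''$. Then $V^\mu(j,j)\le4$ for all $j$, and so
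\[
\int V^\mu_4\,d\mu=\E_4(\mu)\ge N\,,\qquad\text{while}\quad\E(\mu)\le2^{N+1}\,.
\]
Thus \eqref{e.smp} fails for $\kappa=1$, and $b\ge1$ is necessary in Theorem~\ref{t.log} when $n\ge2$.
\end{example}

The second example iterates this configuration and takes a product of $m$ copies. Each copy uses two coordinates, which explains the integer part in $\kappa_n$.

\begin{example}\label{ex.sharp}
Let $n=2m\ge4$. Fix an integer $L\ge m$ and let $N=L^{2m}$. Let $q$ be a large multiple of $N$, and let $K=q^{2LN}$.

\emph{A $2$-tree.} A \emph{star} consists of $N$ \emph{cells}, numbered $1,\dots,N$. There are $K/N$ stars of generation $1$, and each cell of generation $l<L$ is the parent of $K/N$ stars of generation $l+1$. Thus there are $K^l$ cells of generation $l$. A cell $c$ has one ancestor cell in each earlier generation. Let $h(c)$ be the sum of the numbers of $c$ and of these ancestors, so that $1\le h(c)\le LN$.

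We put two tree orders $T'$ and $T''$ on the set of cells. Within each star they are the two orders of Example~\ref{ex.star}. In both trees, the top cell of a star lies immediately below the parent of that star. For a cell $c$ of generation $l$, let
\[
w'(c)=K^{l/2}q^{h(c)}\,,\qquad w''(c)=K^{l/2}q^{-h(c)}\,.
\]
Let $\rho_0$ be the probability measure on $T'\times T''$ with mass $K^{-L}$ at $(c,c)$ for every cell $c$ of generation $L$. For each star of generation $l$, let $\mu_l$ have mass $K^{-l}$ at the pair formed by its cells number $N$ and number $1$, in this order.

Call $R=(c',c'')$ \emph{linked} if the stars of $c'$ and $c''$ coincide or one descends from the other, and \emph{diagonal} if $c'=c''$. Only linked elements have positive mass below them. If $c',c''$ have generations $l',l''$, let $l(R)=\max\{l',l''\}$ and $v(R)=K^{-l(R)}$. The linked elements have the following properties.
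\begin{enumerate}
\item[(a)] The sum of $v(R)$ over all linked $R$ is at most $2L^2N$.
\item[(b)] We have $\rho_0[R]\le Nv(R)$, and $\mu_l[R]$ is either $0$ or between $v(R)/N$ and $v(R)$.
\item[(c)] If $R$ is diagonal, then $\rho_0[R]=\mu_{l(R)}[R]=v(R)$, and $\mu_l[R]\le v(R)/N$ for $l\ne l(R)$.
\item[(d)] We have $w(R)v(R)=q^{e(R)}$, where $e(R)$ is an integer with $|e(R)|<L^2N$. It vanishes exactly when $R$ is diagonal, and $e(R)\le0$ if $R$ lies above a diagonal element.
\end{enumerate}
Indeed, at most $2LNK^l$ linked elements have $l(R)=l$, which gives (a). For (b) and (c), let $r$ be the number of cells $c$ of generation $l(R)$ with $(c,c)\le R$. Then $r\le N$, and $r=1$ if $R$ is diagonal. We have $\rho_0[R]=rv(R)$, and $\mu_l[R]=rv(R)/N$ for $l>l(R)$. At most one atom of $\mu_{l(R)}$ lies below $R$, and exactly one does if $R$ is diagonal. No atom of $\mu_l$ with $l<l(R)$ lies below $R$.

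For (d), we compute
\[
e(R)=h(c')-h(c'')-LN|l'-l''|\,.
\]
This is negative if $l'\ne l''$. If $l'=l''$, then $c'$ and $c''$ are cells number $i$ and $j$ of one star, and $e(R)=i-j$. Such an element lies above a diagonal one only if $i\le j$.

\emph{The product.} Take $m$ copies of this construction, where in the $i$th copy $q$ is replaced by $q_i=q^{(L^2N)^{i-1}}$ and $K$ by $q_i^{2LN}$. An element of the product is called linked, or diagonal, if all its $m$ components are. Its \emph{type} is $(l(R_1),\dots,l(R_m))$. We let $v(R)=\prod_iv(R_i)$ and $e(R)=\sum_i(L^2N)^{i-1}e(R_i)$. By (d), again $w(R)v(R)=q^{e(R)}$, and $e(R)=0$ exactly for diagonal $R$. The sum of $v$ over the diagonal elements of any given type equals $1$.

Let $\LL$ be the set of types with $l_1+\dots+l_m=L$, and let $\lambda=\#\LL=\binom{L-1}{m-1}$. Define
\[
\rho=\rho_0\otimes\dots\otimes\rho_0\,,\qquad\mu=\sum_{(l_1,\dots,l_m)\in\LL}\mu_{l_1}\otimes\dots\otimes\mu_{l_m}\,.
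\]
Keep $L$ fixed and let $q\to\infty$. By (a) and (b), the elements with $e(R)<0$ contribute $o(1)$ to $\E(\mu)$ and to $\E(\rho)$. They also contribute $o(1)$ to $V^\mu$, uniformly, since there are at most $(LN)^{2m}$ elements above any point. If $e(R)>0$, then $\rho[R]=0$, and either $\mu[R]=0$ or $V^\mu(R)\ge qN^{-m}>3$. Finally, if $R$ is diagonal of type $\mathbf l$, then (c) gives
\[
w(R)\rho[R]=1\,,\qquad\one_\LL(\mathbf l)\le w(R)\mu[R]\le\one_\LL(\mathbf l)+L^{-m}\,.
\]

Let $R$ be diagonal with type in $\LL$. Above $R$ there is at most one diagonal element of each type, and among these only $R$ has its type in $\LL$. Hence $V^\mu(R)\le2+o(1)$. For large $q$ we conclude that
\[
\int V^\mu_3\,d\rho\ge\lambda\,,\qquad\E_3(\mu)\le6\lambda\,,\qquad\E(\rho)\le2L^m\,,\qquad|\rho|=1\,.
\]
Thus \eqref{e.smp} implies $\lambda\le C(\lambda L^m)^{(1-\kappa)/2}$. Since $\lambda$ is comparable to $L^{m-1}$, letting $L\to\infty$ gives $2m-2\le(2m-1)(1-\kappa)$. That is, $\kappa\le1/(2m-1)$.
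\end{example}

\section{Logarithmic bound for truncated energies}\label{s.log}

In the proof of Theorem~\ref{t.add}, long chains were available only for $|S|=1$. We now obtain the packing condition \eqref{e.packing} for every $S$, with $\nu=\rho$. The price is paid in the energy of $\rho$ above the support of $g$, whereas the rest of the energy enters with an exponentially small factor. In this section $g$ need not come from a measure.

\begin{theorem}\label{t.free}
For every $n\ge1$ there are positive constants $a$, $b$ and $C$, depending only on $n$, with the following property. Let $W$ be an up-set of an $n$-tree, let $k\ge2$ be an integer, and write
\[
\E_*(\rho)=\sum_{R\in W}w(R)\rho[R]^2+2^{-k}\E(\rho)\,.
\]
If $\supp g\subset W$ and $Ig\le\delta$ on $\supp g$, then
\[
\int Ig\,d\rho\le Ck^b\eps^{-a}\delta|\rho|+\eps\|g\|\,\E_*(\rho)^{1/2}
\]
for all measures $\rho$ and all $\eps>0$.
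\end{theorem}

\begin{proof}
The case $n=1$ follows from \eqref{e.max}. Let $n\ge2$, and assume the theorem in dimension $n-1$ with exponents $a'$ and $b'$. By adding one-point trees, it then holds with the same constants in all smaller dimensions.

Since $\supp g\subset W$, the Cauchy--Schwarz inequality gives $\int Ig\,d\rho\le\|g\|\E_*(\rho)^{1/2}$. We may therefore assume that $\eps<1$. We also normalize so that $\delta=1$ and $\E_*(\rho)=\|g\|^2=:E>0$. Then
\begin{equation}\label{e.apriori}
\int Ig\,d\rho\le E\qquad\text{and}\qquad\E(\rho)\le2^kE\,.
\end{equation}

\emph{Step 1: The selection.} Let $t_S=I_Sg$ for all proper $S$. Both for $t=t_S$ and for $t=F/t_{S^c}$, the functions $g_{\Sigma,j}$ in Lemma~\ref{l.split} satisfy $I_Sg_{\Sigma,j}\le2^j$ on their supports. This is clear in the first case. In the second case $wg_{\Sigma,j}\le2^jI_{S^c}g$, and the bound follows from \eqref{e.fubini}.

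The set $W\cap\Sigma$ is an up-set of $\Sigma$. Hence the induction hypothesis gives \eqref{e.hyp} with $\omega=w(\one_W+2^{-k})$, $A=Ck^{b'}$ and the exponent $a'$. We intersect the selections given by Lemma~\ref{l.split}. The result has loss at most $C\eps E$, and with $\Lambda=Ck^{b'}\eps^{-a'}\ge1$ it satisfies
\begin{equation}\label{e.both}
\sum_{R\in\G_x\cap\Sigma}\frac{F(R)}{t_S(R)}\le\Lambda\,,\qquad\sum_{R\in\G_x\cap\Sigma}t_{S^c}(R)\le\Lambda
\end{equation}
for all $x\in T$, all proper $S$ and all $S$-slices $\Sigma$.

Next, for each proper $S$, we remove the pairs $(x,R)$ with $U^\rho_S(R)>\eps^{-1}\Lambda t_S(R)$. Fix $x$ and an $S$-slice $\Sigma$. By the first inequality in \eqref{e.both}, the sum of $F(R)$ over the removed $R\in\G_x\cap\Sigma$ is at most
\[
\eps\max_{R\in\G_x\cap\Sigma}U^\rho_S(R)\le\eps\sum_{P\in W\cap\Sigma,\ P\ge x}w(P)\rho[P]\,.
\]
Here we used that $W$ is an up-set. Summing over $\Sigma$ and integrating with respect to $\rho$, we see that the additional loss is at most $\eps E$ for each $S$. Finally we apply Lemma~\ref{l.thin}. The total loss is still at most $C\eps E$.

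\emph{Step 2: Long chains.} Let $S$ be proper. On $\A$ we now have
\[
\max\{t_{S^c},U^\rho_{S^c}\}\le\eps^{-1}\Lambda\,t_{S^c}\,.
\]
By Lemma~\ref{l.thin} and the second inequality in \eqref{e.both}, condition \eqref{e.packing} holds with $\nu=\rho$ and $D=\eps^{-2}\Lambda^2$. Lemma~\ref{l.iterate} and \eqref{e.apriori} give $Z_{S,k}\le D^kE$.

Let $M=k^{2^n}$ and $\lambda=2M^2\eps^{-3}\Lambda^3$. By Lemma~\ref{l.leibniz} and \eqref{e.apriori},
\[
M^k\int_{\{\psi>\lambda\}}\psi^{1-k}\,\Gamma_{S,k}\,d\rho\le\Lambda\Bigl(\frac{2M^2D}\lambda\Bigr)^{k/2}E=\Lambda\Bigl(\frac\eps\Lambda\Bigr)^{k/2}E\le\eps E\,.
\]
On $\{\psi>\lambda\}$ we also have $2M^k\psi^{2-k}\le2M^2\le\lambda$. Lemma~\ref{l.ES} therefore yields
\[
\int\psi\,d\rho\le\lambda|\rho|+2^n\eps E\,.
\]
Adding the loss of the selection and rescaling $\eps$, we obtain the claim with $a=3a'+3$ and $b=3b'+2^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.log}]
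We may assume that $\E_\delta(\mu)\ge\delta|\mu|$. Let $k\ge2$ be the smallest integer with $2^{-k}\E(\mu)\le\E_\delta(\mu)$. Then
\[
k\le C\log\Bigl(e+\frac{\E(\mu)}{\delta|\mu|}\Bigr)\,.
\]
Apply Theorem~\ref{t.free} with $W=\{V^\mu\le\delta\}$, $g=\one_W\,\mu[\cdot]$, $\rho=\mu$ and $\eps=1/2$. We have $\int Ig\,d\mu=\|g\|^2=\E_\delta(\mu)$ and $\E_*(\mu)\le2\E_\delta(\mu)$. Hence
\[
\E_\delta(\mu)\le Ck^b\delta|\mu|+2^{-1/2}\E_\delta(\mu)\,,
\]
and the last term can be absorbed.
\end{proof}

\section{Riesz capacities in products of metric spaces}\label{s.riesz}

In this section $b$ is the exponent from Theorem~\ref{t.log}. We first restate that theorem as an estimate for level sets. In this form it involves no truncation, and so it passes to comparable kernels.

\begin{lemma}\label{l.weak}
Let $\mu\ne0$ and $\rho$ be measures on an $n$-tree, and let $t>0$. Then
\begin{equation}\label{e.weak}
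\rho(\{V^\mu>t\})^2\le C(n)\,\frac{|\mu|}t\log^b\Bigl(e+\frac{\E(\mu)}{t|\mu|}\Bigr)\,\E(\rho)\,.
\end{equation}
\end{lemma}

\begin{proof}
Replace each vertex of each $T_i$ by $N$ totally ordered vertices that share its weight equally, and identify the old vertex with the lowest of them. This does not change the energies or the values of $V^\mu$ at the old points. If $N$ is large, then $V^\mu$ changes by at most $t/2$ when one coordinate is moved by one step, and $V^\mu\le t$ at the maximal elements.

Let $V^\mu(x)>t$. Moving up from $x$ step by step, we find $R\ge x$ with $t/2<V^\mu(R)\le t$. Thus $V_t^\mu(x)>t/2$ in the new $n$-tree. By \eqref{e.cs},
\[
\frac t2\,\rho(\{V^\mu>t\})\le\int V^\mu_t\,d\rho\le\bigl(\E_t(\mu)\,\E(\rho)\bigr)^{1/2}\,,
\]
and the claim follows from Theorem~\ref{t.log}.
\end{proof}

For $i=1,\dots,n$, let $(X_i,d_i,\mm_i)$ be a metric space with at least two points and a doubling Borel measure that is positive and finite on balls. Let $\alpha_i>0$. As in \cite{CILV}, we assume a reverse doubling condition: there are $\sigma_i>\alpha_i$ and $c_i>0$ such that
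\begin{equation}\label{e.rd}
\frac{\mm_i(B(x,r))}{\mm_i(B(x,R))}\le c_i\Bigl(\frac rR\Bigr)^{\sigma_i}\qquad\text{for all $x\in X_i$ and }0<r<R\le2\diam(X_i)\,.
\end{equation}
For a finite Borel measure $\mu$ on $X=X_1\times\dots\times X_n$, the product Riesz potential and its energy are
\[
I_\alpha\mu(x)=\int_X\prod_{i=1}^n\frac{d_i(x_i,y_i)^{\alpha_i}}{\mm_i(B(x_i,d_i(x_i,y_i)))}\,d\mu(y)\,,\qquad\E_\alpha(\mu)=\int_XI_\alpha\mu\,d\mu\,.
\]
A factor with $x_i=y_i$ is interpreted as $\infty$.

\begin{definition}
The product Riesz capacity of a Borel set $A\subset X$ is
\[
\cp_\alpha(A)=\sup_\rho\frac{\rho(A)^2}{\E_\alpha(\rho)}\,,
\]
where the supremum is over all nonzero finite Borel measures $\rho$ on $X$.
\end{definition}

\begin{theorem}\label{t.riesz}
There are constants $C,c>0$, depending only on $n$, the numbers $\alpha_i$, the doubling constants and the constants in \eqref{e.rd}, such that the following statements hold for every nonzero finite Borel measure $\mu$ on $X$.
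\begin{enumerate}
\item[\textup{(i)}] For every $t>0$,
\[
\cp_\alpha(\{I_\alpha\mu>t\})\le C\,\frac{|\mu|}t\log^b\Bigl(e+\frac{\E_\alpha(\mu)}{t|\mu|}\Bigr)\,.
\]
\item[\textup{(ii)}] If $I_\alpha\mu\le1$ holds $\mu$-almost everywhere, then for every $t\ge1$,
\[
\cp_\alpha(\{I_\alpha\mu>t\})\le C|\mu|\exp\bigl(-ct^{1/(b+1)}\bigr)\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use the adjacent dyadic systems of Hyt\"onen and Kairema \cite[Section~4]{HK}. In each $X_i$ there are $0<q<1$ and finitely many systems of cubes with the following properties. Each system is a nested sequence of countable Borel partitions, indexed by $j\in\Z$. A cube of generation $j$ contains, and is contained in, balls of radii comparable to $q^j$. Every ball of radius $r$ lies in a cube of one of the systems with $q^j$ comparable to $r$.

To each system we associate the kernel
\[
G_i(x,y)=\sum_Q\frac{q^{j(Q)\alpha_i}}{\mm_i(Q)}\,\one_Q(x)\one_Q(y)\,,
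\]
where cubes are labelled by their generations $j(Q)$. If $X_i$ is bounded, we only include cubes for which $q^{j(Q)}$ is at most a large constant times $\diam(X_i)$.

A cube that contains $x$ and $y$ has $q^{j(Q)}\ge c\,d_i(x,y)$. By doubling and \eqref{e.rd}, the sum defining $G_i(x,y)$ is dominated by a geometric series, and it is at most a constant times the Riesz kernel of $X_i$. Conversely, a single cube of one of the systems gives a matching lower bound when $x\ne y$. Also $G_i(x,x)=\infty$ by \eqref{e.rd}. Hence the kernel of $I_\alpha$ is comparable to a finite sum of kernels $G=G_1\otimes\dots\otimes G_n$. These are symmetric and positive semidefinite, and so
\begin{equation}\label{e.sym}
\int I_\alpha\nu\,d\nu'\le C\int I_\alpha\nu'\,d\nu\le C\bigl(\E_\alpha(\nu)\,\E_\alpha(\nu')\bigr)^{1/2}
\end{equation}
for all finite measures $\nu$ and $\nu'$.

Fix one of the kernels $G$, and choose finitely many cubes in each of its $n$ systems. They form an $n$-tree with a product weight. Send $x\in X$ to the smallest element of this $n$-tree that contains it, if there is one, and apply Lemma~\ref{l.weak} to the images of $\mu$ and $\rho$. Up to a constant, the right-hand side of \eqref{e.weak} is increasing in the total mass and in the energies. Exhausting the systems, we obtain \eqref{e.weak} for the $G$-potential of $\mu$, with $\E_\alpha$ in place of $\E$. The set $\{I_\alpha\mu>t\}$ is covered by the finitely many sets where one of these potentials exceeds $ct$. This proves (i).

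For (ii), let $\rho\ne0$ have finite energy and be concentrated on $\{I_\alpha\mu>t\}$. Normalize it so that $\E_\alpha(\rho)=|\rho|=:r$. We have to bound $r$. For $s>0$, let $\mu_s$ be the restriction of $\mu$ to $\{I_\alpha\rho>s\}$. The assumption on $\mu$ gives $\E_\alpha(\mu_s)\le|\mu_s|$, and hence $|\mu_s|\le\cp_\alpha(\{I_\alpha\rho>s\})$. From (i) and \eqref{e.sym} we obtain
\[
|\mu_s|\le\min\Bigl\{|\mu|,\ \frac{Cr}s\log^b\Bigl(e+\frac1s\Bigr),\ \frac{Cr}{s^2}\Bigr\}\,.
\]
Let $s_0=\min\{1,r/|\mu|\}$. We use these three bounds on $(0,s_0)$, $(s_0,1)$ and $(1,\infty)$, respectively. Then
\[
tr\le\int I_\alpha\mu\,d\rho\le C\int_0^\infty|\mu_s|\,ds\le Cr\log^{b+1}\Bigl(e+\frac{|\mu|}r\Bigr)\,.
\]
This gives the required bound for $r$ when $t$ exceeds a constant. For the remaining $t\ge1$, inequality \eqref{e.sym} gives $r\le tr\le C(r|\mu|)^{1/2}$, so that $r\le C|\mu|$.
\end{proof}

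\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Grundlehren Math. Wiss. 314, Springer, Berlin, 1996.

\bibitem{AMPS} N.~Arcozzi, P.~Mozolyako, K.-M. Perfekt and G.~Sarfatti, Bi-parameter potential theory and Carleson measures for the Dirichlet space on the bidisc, \emph{Discrete Anal.} 2023, Paper No.~22.

\bibitem{AMPVZ} N.~Arcozzi, P.~Mozolyako, G.~Psaromiligkos, A.~Volberg and P.~Zorin-Kranich, Bi-parameter Carleson embeddings with product weights, arXiv:1906.11150.

\bibitem{CILV} J.~Canto, L.~Ihnatsyeva, J.~Lehrb\"ack and A.~V. V\"ah\"akangas, Capacities and density conditions in metric spaces, arXiv preprint, 2022.

\bibitem{Carleson} L.~Carleson, A counterexample for measures bounded on $H^p$ for the bi-disc, Mittag-Leffler Report No.~7, 1974.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

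\bibitem{HK} T.~Hyt\"onen and A.~Kairema, Systems of dyadic cubes in a doubling metric space, \emph{Colloq. Math.} 126 (2012), 1--33.

\bibitem{JMZ} B.~Jessen, J.~Marcinkiewicz and A.~Zygmund, Note on the differentiability of multiple integrals, \emph{Fund. Math.} 25 (1935), 217--234.

\bibitem{MPV} P.~Mozolyako, G.~Psaromiligkos and A.~Volberg, Multi-parameter Carleson embeddings for $p\ne2$ on $T^2$ or for $p=2$ on $T^4$ and why the proofs fail, arXiv:2108.04789.

\bibitem{MPVZ} P.~Mozolyako, G.~Psaromiligkos, A.~Volberg and P.~Zorin-Kranich, Carleson embedding on the tri-tree and on the tri-disc, \emph{Rev. Mat. Iberoam.} 38 (2022), 2069--2116. Numbering as in arXiv:2001.02373.

\bibitem{MPVZ2} P.~Mozolyako, G.~Psaromiligkos, A.~Volberg and P.~Zorin-Kranich, Improved surrogate bi-parameter maximum principle, arXiv preprint, 2021.

\bibitem{PP} M.~Paparizos and G.~Psaromiligkos, Weighted Carleson embedding on product of trees in general dimension, arXiv:2611.29082.

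\end{thebibliography}

\end{document}
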